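\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definitionIntro}[theoremIntro]{Definition}

\newcommand\al{\alpha}
\newcommand\gm{\gamma}
\newcommand\lm{\lambda}
\newcommand\FF{\mathbb{F}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\lla{\langle\!\langle}
\newcommand\rra{\rangle\!\rangle}
\newcommand\ad{\mathrm{ad}}
\newcommand\Aut{\mathrm{Aut}}
\newcommand\C{\mathrm{C}}
\newcommand\IY{\mathrm{IY}}
\newcommand\one{\mathbf{1}}
\newcommand\hf{\tfrac12}
\newcommand\qt{\tfrac14}
\newcommand\g{\mathfrak{g}}
\setlist[enumerate,1]{label={\upshape(\arabic*)}}

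\title{Algebras of Monster type containing a split spin factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The split spin factors of McInroy and Shpectorov are axial algebras of Monster type $(\al,\frac12)$. We place them in two larger families. The first deforms an arbitrary cubic Jordan algebra, including the Albert algebra. The second glues split spin factors together, for instance along a root system. We then prove a converse for algebras with a normalised Frobenius form, in characteristic $0$ and for all but six values of $\al$. If two axes generate a simple split spin factor of gonality at least four, then they lie in a summand which is a quotient of a member of one of the two families. We also list the finite-dimensional simple algebras that arise.
\end{abstract}

\section{Introduction}

Axial algebras are due to Hall, Rehren and Shpectorov \cite{HRS1,HRS2}. For the Monster type fusion law $(\al,\beta)$, the symmetric $2$-generated algebras have been classified \cite{Y,FM,FMM}, but far less is known about larger ones \cite{survey}. For $\beta=\frac12$, McInroy and Shpectorov \cite{MS} constructed examples with any number of generators, the split spin factors $S(b,\al)$, and determined their axes, ideals and automorphisms. In this article we ask which algebras of Monster type $(\al,\frac12)$ can contain a split spin factor. \emph{Throughout, $\al\neq1,0,\frac12$ and the characteristic of the field $\FF$ is not $2$ or $3$.}

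Our first family starts from a cubic Jordan algebra $(J,\circ)$ with identity $\one$ and trace $T$. Put $Q(x,y)=T(x)T(y)-T(x\circ y)$.

\begin{definitionIntro}
The \emph{split cubic algebra} $S(J,\al)$ is the space $J$ with the product
\begin{equation}\label{product}
xy=(1-2\al)\,x\circ y+\al\big(T(x)y+T(y)x\big)-\tfrac{\al}{2}Q(x,y)\one .
\end{equation}
\end{definitionIntro}

\begin{theoremIntro}\label{cubic}
\begin{enumerate}
\item Each idempotent of $J$ of trace $1$ is a primitive axis of Monster type $(\al,\frac12)$ in $S(J,\al)$.
\item If $J$ is the direct sum of $\FF$ and the spin factor of a form $b$, then $S(J,\al)$ is $S(b,\al)$ for $\al\neq-1$. For $\al=-1$ it is the cover $\widehat S(b,-1)^\circ$ from \textup{\cite{MS}}.
\item Let $\FF$ be algebraically closed, $K$ a composition algebra and $J=H_3(K)$ the algebra of hermitian $3\times3$ matrices. If $\al\neq-1,2$, then $S(J,\al)$ is a simple algebra of Monster type $(\al,\frac12)$ with automorphism group $\Aut(J)$.
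\end{enumerate}
\end{theoremIntro}

Part (3) gives algebras of dimensions $6$, $9$, $15$ and $27$, the last with group $F_4$. Gubarev, Mashurov and Panasenko \cite{GMP} were the first to relate split spin factors to cubic forms. They used a generalisation of sharped cubic forms to study polynomial identities. For $\al=-1$, the quotient of $S(J,\al)$ by $\FF\one$ is the trace-free part of $J$, which was studied by Tkachev \cite{T}.

The second family consists of the \emph{split triality algebras} of Definition \ref{trialitydef}. These are sums of split spin factors, any two of which either annihilate each other or multiply as in a Matsuo algebra.

\begin{theoremIntro}\label{triality}
For $\al\neq-1,2$, split triality algebras are of Monster type $(\al,\frac12)$. There is one, $S(\Phi,K,\al)$, of dimension $(2+\dim K)|\Phi^+|$, for every irreducible simply laced root system $\Phi$ of rank at least $2$ and composition algebra $K$ such that
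\[
\dim K\leq2,\qquad\text{or } \dim K=4\text{ and }\Phi=A_n,\qquad\text{or }\dim K=8\text{ and }\Phi=A_2 .
\]
\end{theoremIntro}

The closest precedent is Desmet's model \cite{D2} of the Matsuo algebras of the groups $3^n{:}W$, which has an ordinary spin factor for each positive root.

Our main result is a converse. It needs the following hypothesis.
\begin{itemize}
\item[(H)] $\FF$ is algebraically closed of characteristic $0$ and $\al\notin\{-1,2,\frac14,\frac23,-2\pm\sqrt6\}$. The algebra $A$ is of Monster type $(\al,\frac12)$ and has a Frobenius form in which the generating axes have length $1$.
\end{itemize}
Under (H), all axes are understood to have length $1$. A $2$-generated split spin factor depends on one parameter $\mu=b(e,f)$. It is simple for $\mu\neq\pm1$, and then its gonality is at least four unless $\mu=-\frac12$.

\begin{theoremIntro}\label{main}
Assume \textup{(H)} and suppose that two axes generate a split spin factor $B$ with $\mu\neq\pm1,-\frac12$. Then $A=A'+A''$ for subalgebras with $B\subseteq A'$ and $A'A''=0$, where $A'$ is a split cubic algebra or a quotient of a split triality algebra.
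\end{theoremIntro}

There is no restriction here on the dimension, the radical or the number of generators. For simple algebras we can be more explicit.

\begin{theoremIntro}\label{simple}
Assume \textup{(H)} and let $A$ be simple and finite-dimensional. Then one of the following holds.
\begin{enumerate}
\item $A\cong S(b,\al)$ with $b$ non-degenerate.
\item $A\cong S(H_3(K),\al)$.
\item $A$ is the quotient of some $S(\Phi,K,\al)$, $\dim K\geq2$, by its radical.
\item $A$ is of Jordan type $\frac12$.
\item For any two axes $a,c$, either $(\tau_a\tau_c)^3=1$ or $(\tau_a\tau_c)^2$ is unipotent.
\end{enumerate}
\end{theoremIntro}

For axes in a real form of $A$ on which the Frobenius form is positive definite, (5) gives $|\tau_a\tau_c|\leq3$. We do not classify the algebras in (4) and (5).

The proofs rest on two facts. The identity of a split spin factor cannot be deformed inside a larger algebra (Lemma \ref{rigid}), and two axes with gonality at least four lie on a conic of axes (Proposition \ref{solid}). The latter is a Monster type version of the results on solid subalgebras in Jordan type $\frac12$ by Gorshkov, Shpectorov and Staroletov \cite{GSS} and Desmet \cite{D1}. We borrow from them the idea of treating the fusion law as a set of polynomial equations along a curve.

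\section{Axial algebras}

All algebras are commutative. We write $A_\lm(a)$ for the $\lm$-eigenspace of $\ad_a\colon x\mapsto ax$, and $\lla\,\cdot\,\rra$ for the subalgebra generated by a set.

\begin{definition}
A \emph{(primitive) axis} is an idempotent $a\neq0$ such that $A=\FF a\oplus A_0(a)\oplus A_\al(a)\oplus A_{1/2}(a)$ and the eigenspaces multiply according to the table
\[
\begin{array}{c||c|c|c|c}
&1&0&\al&\hf\\ \hline\hline
1&1&&\al&\hf\\
0&&0&\al&\hf\\
\al&\al&\al&1,0&\hf\\
\hf&\hf&\hf&\hf&1,0,\al
\end{array}
\]
An algebra generated by axes is of \emph{Monster type} $(\al,\frac12)$. It is of \emph{Jordan type} $\frac12$ if the $\al$-eigenspaces of these axes are zero.
\end{definition}

The \emph{Miyamoto involution} $\tau_a$ is the automorphism which negates $A_{1/2}(a)$ and fixes the other eigenspaces. A \emph{Frobenius form} is a non-zero symmetric bilinear form with $(xy,z)=(x,yz)$. The algebra $3\C(\eta)$ has a basis of idempotents $x,y,z$ with $xy=\frac\eta2(x+y-z)$, and symmetrically. We use four standard facts.
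\begin{itemize}
\item[(A1)] If $y\in\FF a+A_0(a)$, then $\tau_a$ fixes $y$ and $\ad_y$ commutes with $\ad_a$ (Seress's lemma \cite{HRS1}). So if $y$ acts on two axes as the same scalar $0$ or $1$, it acts on their product as that scalar.
\item[(A2)] The eigenspaces of an axis $a$ are orthogonal, so $\tau_a$ is an isometry. If $(a,a)=1$ and $x_\al$ is the $\al$-component of $x$, then $ax=(a,x)a+\al x_\al+\qt(x-\tau_ax)$.
\item[(A3)] The projections onto the eigenspaces are fixed polynomials in $\ad_a$. Hence the axes of length $1$ in a finite-dimensional subspace form a Zariski closed set, on which $\tau_a$ depends polynomially on $a$.
\item[(A4)] If $A$ is generated by axes of length $1$ whose non-orthogonality graph is connected, then every proper ideal lies in the radical of the form \cite[Section 4]{KMS}.
\end{itemize}

We also recall what we need from \cite{MS}. Given a symmetric bilinear form $b$ on a space $E$, the algebra $S(b,\al)=\FF z_1\oplus\FF z_2\oplus E$ has idempotents $z_1,z_2$ with $z_1z_2=0$ and
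\[
z_1e=\al e,\qquad z_2e=(1-\al)e,\qquad ef=-b(e,f)\big(\al(\al-2)z_1+(\al^2-1)z_2\big).
\]
Its identity is $I=z_1+z_2$. Put $m=\hf(\al z_1+(1+\al)z_2)$. For a unit vector $e$, the element $x=m+\hf e$ is an axis (family (a) of \cite{MS}), with
\begin{equation}\label{eigen}
A_0(x)=\FF(I-x),\qquad A_\al(x)=\FF\big((1+\al)I-4m+x\big),\qquad A_{1/2}(x)=e^\perp .
\end{equation}
Let $\al\neq-1$. These axes generate the algebra when the unit vectors span $E\neq0$. They have length $1$ in the Frobenius form for which $z_1$, $z_2$, $E$ are orthogonal and
\[
(z_1,z_1)=1,\qquad(z_2,z_2)=\tfrac{2-\al}{1+\al},\qquad(e,f)=(2-\al)b(e,f).
\]

\section{The algebras}

Let $(J,\circ)$ be an algebra with identity $\one$ and a linear form $T$ such that $T(\one)=3$ and $T(x\circ y)$ is a Frobenius form. With $Q$ as in the introduction, set
\[
x\times y=2x\circ y-T(x)y-T(y)x+Q(x,y)\one,\qquad x^\#=\hf\, x\times x .
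\]
We call $J$ a \emph{cubic Jordan algebra} if $x\circ x^\#\in\FF\one$ for all $x$. This covers the algebras of sharped cubic forms \cite{McC}, and in particular $H_3(K)$. The name is justified by the following lemma, which is essentially classical.

\begin{lemma}\label{peirce}
A cubic Jordan algebra satisfies the Jordan identity. If $c$ is an idempotent of trace $1$, then $J_1(c)=\FF c$ and $J_0(c)=\FF(\one-c)\oplus V$, where $V=J_0(c)\cap\ker T$ satisfies $V\circ V\subseteq\FF(\one-c)$.
\end{lemma}
\begin{proof}
Write $x\circ x^\#=N(x)\one$. Linearising, and applying $T$ to find the scalar, we get
\begin{equation}\label{lin}
y\circ x^\#+x\circ(x\times y)=T(x^\#\circ y)\one .
\end{equation}
So multiplication by $x^2=x\circ x$ is a polynomial in multiplication by $x$, plus the map $\Lambda(y)=T(y)x^2-Q(x,y)x+T(x^\#\circ y)\one$. Both $\Lambda(x\circ y)$ and $x\circ\Lambda(y)$ equal
\[
T(x\circ y)x^2+\big(T(x^2\circ y)-T(x)T(x\circ y)\big)x+N(x)T(y)\one ,
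\]
which gives the Jordan identity.

As $c^\#=0$, taking $x=c$ in \eqref{lin} gives $2c\circ(c\circ y)-c\circ y=T(c\circ y)c$. Hence $J_1(c)=\FF c$. For $v\in V$ we have $v\times c=-v$ and $v\circ v\in J_0(c)$. Taking $x=v$ and $y=c$ in \eqref{lin} shows that $v\circ v\in\la\one,c\ra$, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}\,\textup{(1),(2)}]
Let $c$ and $V$ be as in the lemma and $W=J_{1/2}(c)$. Both $T$ and $Q(c,\cdot)$ vanish on $V+W$. So \eqref{product} gives $c^2=c$, $cv=\al v$ for $v\in V$, and $cw=\hf w$ for $w\in W$. It also gives $\one x=(1+\al)x$ for all $x$. Thus $u=\one-(1+\al)c$ satisfies
\[
cu=0,\qquad u^2=(1+\al)u,\qquad uv=(1-\al^2)v .
\]
Moreover $VV\subseteq\la\one,c\ra=\la c,u\ra$. The automorphism of $J$ that negates $W$ and fixes $J_1(c)+J_0(c)$ preserves $T$, and hence the new product. This yields the remaining fusion rules.

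For (2), let $J=\FF p\oplus(\FF q\oplus E)$, where $q$ is the identity of the spin factor, $T(p)=1$, $T(q)=2$ and $e\circ f=b(e,f)q$. In $S(J,\al)$ we have $p^2=p$, $pe=\al e$ and $ef=b(e,f)(\al p+(1-\al)q)$. For $\al\neq-1$, the elements $z_1=p$ and $z_2=(q-\al p)/(1+\al)$ give the multiplication of $S(b,\al)$. For $\al=-1$, the element $\one$ annihilates the algebra and $ef=-b(e,f)(3p-2\cdot\one)$. This is the multiplication of $\widehat S(b,-1)^\circ$.
\end{proof}

\begin{proposition}\label{form}
The formula $(x,y)=T(xy)=T(x)T(y)-(1-\frac\al2)Q(x,y)$ defines a Frobenius form on $S(J,\al)$.
\end{proposition}
\begin{proof}
Expanding $(xy,z)$ gives the symmetric expression
\[
(1-\tfrac\al2)\Big((1-2\al)T((x\circ y)\circ z)+\al\sum_{\rm cyclic}T(x)T(y\circ z)\Big)+\tfrac{\al(\al-1)}2T(x)T(y)T(z).\qedhere
\]
\end{proof}

We turn to the second family, for which $\al\neq-1,2$. Take a set of points together with some $3$-subsets, called lines, such that two points lie on at most one line. For each point $r$, let $E_r\neq0$ be a space with a symmetric bilinear form $b$, spanned by unit vectors. Let $*$ be a commutative product on the orthogonal sum of the $E_r$, such that $E_r*E_s\subseteq E_t$ if $\{r,s,t\}$ is a line and $E_r*E_s=0$ otherwise. For a unit vector $e\in E_r$ and $f\in E_s$, put
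\[
\tau_ef=\begin{cases}2b(e,f)e-f&\text{if }s=r,\\ e*f&\text{if $s\neq r$ is collinear with $r$,}\\ f&\text{otherwise.}\end{cases}
\]
We have a \emph{triality system} if every $\tau_e$ is an isometry which preserves $*$ and squares to the identity. In that case $b(e*f,g)$ is symmetric in $e,f,g$, and the permutation of points induced by $\tau_e$ preserves lines.

\begin{definition}\label{trialitydef}
Put $\eta_1=\frac1\al$, $\eta_2=\frac1{1+\al}$, $\gm_1=\al$ and $\gm_2=1-\al$. The \emph{split triality algebra} of a triality system is the vector space direct sum of the split spin factors $B_r=\FF z_1^r\oplus\FF z_2^r\oplus E_r$. These are subalgebras, and $B_rB_s=0$ for distinct non-collinear points. For a line $\{r,s,t\}$, $e\in E_r$ and $f\in E_s$,
\begin{equation}\label{glue}
z_i^rz_j^s=\delta_{ij}\tfrac{\eta_i}2(z_i^r+z_i^s-z_i^t),\qquad z_i^rf=\tfrac{\eta_i\gm_i}2f,\qquad ef=-\hf\,e*f .
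\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem \ref{triality}]
Extend the forms on the $B_r$ by $(z_i^r,z_i^s)=\frac{\eta_i}2(z_i^r,z_i^r)$ for collinear $r\neq s$, all other new values being zero. On the span of the $z_i^r$ with fixed $i$, this is a multiple of the usual form of a Matsuo algebra. For $e,f\in E_s$, both $(z_i^re,f)$ and $(z_i^r,ef)$ equal $\frac{\eta_i\gm_i}2(e,f)$. The only other non-zero triples are covered by the symmetry of $b(e*f,g)$. So we have a Frobenius form.

Let $x=m_r+\hf e$ for a unit vector $e\in E_r$, and let $v=(1+\al)I_r-4m_r+x$. Let $\{r,s,t\}$ be a line and $f\in E_s$. From \eqref{glue}, $m_rf=\qt f$ and $I_rf=\frac1{1+\al}f$, and we find the following.
\begin{itemize}
\item $z_i^s-z_i^t$ and $f-e*f$ lie in $A_{1/2}(x)$.
\item $z_i^s+z_i^t-\eta_iz_i^r$ and $f+e*f$ are annihilated by both $x$ and $v$.
\end{itemize}
Together with \eqref{eigen}, this diagonalises $\ad_x$ and shows that $A_1(x)=\FF x$, $A_\al(x)=\FF v$ and $vA_0(x)\subseteq\FF v$. The map $\tau_e$ extends to an automorphism permuting the $z_i^s$. It negates $A_{1/2}(x)$ and fixes the other eigenspaces. The rule for $v^2$ holds in $B_r$. Finally, let $y,y'\in A_0(x)$. Then $yy'$ is fixed by $\tau_e$ and is orthogonal to $x$ and $v$. Since $(v,v)=2-\al\neq0$, it lies in $A_0(x)$. Thus $x$ is an axis, and these axes generate the algebra.

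For the examples, the points are the pairs $\pm\rho$ of roots and the lines are the subsystems $A_2$. The space $E_{\pm\rho}$ is a copy of $K$ with its norm form, and its elements are written $[x]_\rho=[\bar x]_{-\rho}$. When $\rho+\sigma$ is a root, set
\[
[x]_\rho*[y]_\sigma=[xy]_{\rho+\sigma}.
\]
In type $A_n$ we order the factors so that this reads $[x]_{ij}*[y]_{jk}=[xy]_{ik}$.

Let $e=[u]_\rho$ with $u$ of norm $1$. Then $\tau_e$ is an isometry of order $2$. If $K$ is commutative, it sends $[y]_\sigma$ to $[u^{-\la\sigma,\rho^\vee\ra}y]_{s_\rho\sigma}$, and so preserves $*$. In type $A_n$ with $\rho=ij$, it sends $[y]_{kl}$ to $[u_ky\bar u_l]_{k'l'}$. Here $'$ is the transposition $(i\,j)$, $u_j=u$, $u_i=\bar u$, and the other $u_k$ are $1$. This preserves $*$ if $K$ is associative. For $A_2$, invariance of $b(f*g,h)$ reduces to the Moufang identity $(uy)(zu)=u(yz)u$.
\end{proof}

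\section{Simplicity}

In this section $\FF$ is algebraically closed and $\al\neq-1,2$.

\begin{proof}[Proof of Theorem \ref{cubic}\,\textup{(3)}]
In the form of Proposition \ref{form}, $\one$ has length $3(1+\al)$ and is orthogonal to $\ker T$. On $\ker T$ the form is $(1-\frac\al2)T(x\circ y)$. So it is non-degenerate. The idempotents of trace $1$ span $H_3(K)$ and form an irreducible variety. Hence any two of them are both non-orthogonal to a third, and (A4) gives simplicity.

Automorphisms of $J$ preserve $T$ and so preserve \eqref{product}. Conversely, let $g\in\Aut(S(J,\al))$. The Frobenius form of a simple algebra with an axis is unique up to a scalar, because an associating form in which the axis has length $0$ has that axis in its radical. As $g$ fixes the identity $\one/(1+\al)$, which has non-zero length, $g$ is an isometry. It therefore preserves $T$, $Q$ and $\circ$.
\end{proof}

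In $S(\Phi,K,\al)$, axes at distinct collinear points have inner product $\qt$. By (A4), the quotient by the radical of the form is simple. The radical is zero unless $-2\al$ or $-2-2\al$ is an eigenvalue of the collinearity graph.

\section{$2$-generated case}

\emph{From now on we assume \textup{(H)}.} We work with all axes of length $1$ in $A$, not only with the generators.

Let $B=\lla a_0,a_1\rra$ for two axes $a_0,a_1$. As usual, define axes $a_j$, $j\in\mathbb Z$, with involutions $\tau_j$, by $\tau_ja_k=a_{2j-k}$. Then $\tau_j=R^j\tau_0$, where $R=\tau_1\tau_0$. The algebra $B$ is \emph{symmetric} if some automorphism interchanges $a_0$ and $a_1$. We first reduce to that situation, using the spanning argument of Rehren \cite{R} and of Franchi, Mainardis and Shpectorov \cite{FMS}.

\begin{proposition}\label{sym}
$B$ is a quotient of a symmetric $2$-generated algebra of Monster type $(\al,\frac12)$.
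\end{proposition}
\begin{proof}
Put $\ell=(a_0,a_1)-1$, $\gm=\al-\hf$ and
\[
d_j=\hf(a_{j-1}+a_{j+1})-a_j,\qquad g_j=\hf(d_{j-1}+d_{j+1})-d_j .
\]
The element $p=a_ja_{j+1}-\hf(a_j+a_{j+1})$ is fixed by $\tau_j$ and $\tau_{j+1}$, so it does not depend on $j$. Write $d_0=\ell a_0+u+v$ and $g_0=(a_0,g_0)a_0+u'+v'$, with $u,u'\in A_0(a_0)$ and $v,v'\in A_\al(a_0)$. Then $p=\hf\ell a_0-\hf u+\gm v$. This and the definitions give
\begin{equation}\label{basic}
\begin{gathered}
a_jp=\gm(p+\hf d_j)+(1-\al)\ell a_j,\qquad d_0p=\tfrac\gm2g_0+(1-\al)\ell d_0,\\
a_0g_0=\hf g_0+d_1^2 .
\end{gathered}
\end{equation}
Since $(p,a_j)=\hf\ell$ for all $j$, we have $(p,d_0)=0$. So the equality $(a_0,d_0p)=(a_0p,d_0)$ says that $(a_0,g_0)=(d_0,d_0)$. Expanding in the $a_j$ shows that $(d_0,d_0)=(a_1,g_1)$. Hence $(a_0,g_0)=(a_1,g_1)$.

Let $D$ be the subalgebra of $B\times B$ generated by the ordered pairs $(a_0;a_1)$ and $(a_1;a_0)$. It maps onto $B$, it is symmetric, and its generators obey the fusion law. We must show that they are primitive. We now use the above notation in $D$. By the previous paragraph, the $1$-components of $d_0$ and $g_0$ are still multiples of $a_0$, and \eqref{basic} still holds.

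Let $Y=\la a_{-1},a_0,a_1,a_2,p,d_0^2,d_1^2\ra$ and $W=Y+\FF g_0$. Then $u,v\in Y$ and $u',v'\in W$. Modulo $\la a_0,v\ra$,
\[
d_0p\equiv-\hf u^2+\gm v^2+(\al-1)uv,\qquad d_0^2\equiv u^2+v^2+2uv,
\]
\[
p^2\equiv(\al-1)d_0p+\tfrac\gm2d_0^2-\al^2uv .
\]
Comparing the first of these with \eqref{basic}, we see that $uv\equiv\frac{\gm}{2(\al-1)}v'$ and that the $1$-component of $v^2$ is in $\FF a_0$. By the second, $W$ is invariant under $\ad_{a_0}$ and its $1$-eigenspace is $\FF a_0$. Since $\al v'\equiv\hf g_0$ modulo $Y$, the third gives
\[
p^2\equiv\frac{\gm^2(\al-2)}{2(\al-1)}\,g_0\pmod Y .
\]
Thus $W=Y+\FF p^2$, and so $W$ is invariant under the symmetry of $D$. It is then invariant under $\ad_{a_1}$, hence under $\tau_0$ and $\tau_1$, and hence under all $\ad_{a_j}$.

It remains to multiply $p$, $d_0^2$ and $d_1^2$ with each other. All three are fixed by $\tau_0$ and $\tau_1$. Let $x\in W$ be a $0$- or $\al$-eigenvector of $a_0$. Then $ux+vx\in W$, and the fusion law separates the two terms, so both are in $W$. The same holds for $u'x$ and $v'x$. Hence $p$ and $d_1^2$ multiply the $\tau_0$-fixed part of $W$ into $W$. By symmetry, $d_0^2d_0^2\in W$ as well. Thus $W=D$, and $a_0$ is primitive.
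\end{proof}

We now quote the classification of symmetric algebras \cite{Y,FM,FMM}, in the form given in \cite{MM}. Let $\beta=\frac12$, let the characteristic be $0$ and let $\al\neq-1,2,\frac14,-2\pm\sqrt6$. Then every symmetric $2$-generated algebra is of Jordan type $\al$ or $\frac12$, or is a quotient of $\IY_3(\al,\frac12,\mu)$ or $\IY_5(\al,\frac12)$. This includes $3\mathrm A(\al,\frac12)\cong\IY_3(\al,\frac12,-\frac12)$. With the descriptions of these algebras in \cite{HRS2,MS,forbidden}, we obtain the following.

\begin{theorem}\label{types}
Every pair of axes $a_0,a_1$ has one of three types.
\begin{itemize}
\item[\rm(J)] $B$ is a quotient of a spin factor, with $a_0=\hf(I+e)$, $a_1=\hf(I+f)$ and $\mu=b(e,f)\neq1$. Here $(a_0,a_1)=\hf(1+\mu)$.
\item[\rm(S)] $B$ is a quotient of a split spin factor, with $a_0=m+\hf e$, $a_1=m+\hf f$ and $\mu=b(e,f)\neq1$. Here $(a_0,a_1)=1-\qt(2-\al)(1-\mu)$.
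\item[\rm(U)] $(a_0,a_1)=1$ and $a_j$ is a polynomial function of $j$.
\end{itemize}
\end{theorem}

Type (U) covers $\IY_3(\al,\frac12,1)$, $\IY_5(\al,\frac12)$ and the baric algebras of Jordan type $\frac12$. In this type, (A3) shows that $a_j$ is an axis for every $j\in\FF$ and that $\tau_{a_{1/2}}$ interchanges $a_0$ and $a_1$.

The algebras $\FF^2$ and $3\C(\al)$ occur in (J) and (S), respectively, for $\mu=-1$. In type (J) we put $m=\hf I$. Then in both types
\begin{equation}\label{rec}
a_{j-1}+a_{j+1}-2\mu a_j=2(1-\mu)m .
\end{equation}
In type (S), the $\al$-component of $a_1$ with respect to $a_0$ is non-zero, and its $0$-component is
\begin{equation}\label{zero}
\tfrac{1+\al}{2-\al}\big(1-(a_0,a_1)\big)(I-a_0).
\end{equation}

Suppose that the type is (S), and consider the operators $L_j=\ad_{a_j}$, $M=\ad_m$ and $N=(1+\al)\ad_I-4M$ on $A/B$. The operator $\ad_I$ commutes with all of these by (A1) and \eqref{rec}, and $N$ commutes with each $\tau_j$. By \eqref{eigen} and the fusion law, $N$ maps the $0$-eigenspace of $L_j$ into the $\al$-eigenspace, while $N+\al$ maps the $\al$-eigenspace into the $0$-eigenspace. Checking on each eigenspace, we obtain
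\begin{equation}\label{delta}
NL_j+L_jN+\al L_j=\al N+\hf G(1-\tau_j),\qquad\text{where }G=(1-\al)N+\tfrac\al2 .
\end{equation}

\begin{lemma}\label{rigid}
Suppose that the type is \textup{(S)} and let $x\in A_0(a_0)$. If $Ix=x$, then $x\in\FF(I-a_0)$. If $Ix=\hf x$, then $x=0$.
\end{lemma}
\begin{proof}
It suffices to show that $x\in B$. We work in the eigenspace of $\ad_I$ on $A/B$ for the eigenvalue $1$ or $\hf$. There $N=\kappa-4M$, with $\kappa=1+\al$ or $\kappa=\hf(1+\al)$. Put
\[
h(\xi)=2\xi^2+(5\al-2\kappa)\xi-\al\kappa,\qquad k(\xi)=h(\xi)+2(1-\al)\xi+\al .
\]
Then $h(N)=4\al N-4(2N+\al)M$ and $k(N)=h(N)+2G$. Combining three instances of \eqref{delta} according to \eqref{rec} gives $G(\tau_{j-1}+\tau_{j+1}-2\mu\tau_j)=(1-\mu)k(N)$. Multiplying by $\tau_j$, we get
\[
G(R+R^{-1}-2\mu)=(1-\mu)k(N)\tau_j .
\]
The left side does not depend on $j$, so $k(N)R=k(N)$. Multiplying by $k(N)$ now yields $2Gk(N)=k(N)^2\tau_0$. Hence the polynomial $P=hk$ satisfies $P(N)x=0$.

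The operator $\Omega=N(N+\al)$ preserves the eigenspaces of $L_0$. Write $P(N)=P_0(\Omega)+P_1(\Omega)N$. The vectors $P_0(\Omega)x$ and $P_1(\Omega)Nx$ lie in different eigenspaces, so both are zero. Writing $\bar P(\xi)=P(-\al-\xi)$, we deduce that $N\bar P(N)x=0$. So it is enough to check that $P$ and $\xi\bar P$ have no common root.

The values $h(0)=-\al\kappa$, $k(0)=\al(1-\kappa)$, $h(-\frac\al2)=-2\al^2$ and $k(-\frac\al2)=-\al^2$ are non-zero. Also
\[
\bar h-h=(2\kappa-3\al)(2\xi+\al),\qquad \bar k-k=(2\kappa-2-\al)(2\xi+\al),
\]
where the constant factors are non-zero. So $h$ is coprime to $\bar h$, and $k$ to $\bar k$. If $\kappa=\hf(1+\al)$, then $\bar k-h=-2\al\xi$. If $\kappa=1+\al$, then $\bar k-h=2\xi+\al(1+\al)$, and at its root $\xi_0$ we have $h(\xi_0)=\al(2-\al)\xi_0\neq0$. In both cases $h$ is coprime to $\bar k$, and hence $\bar h$ is coprime to $k$.
\end{proof}

Now suppose that the type is (J) or (S), with $\mu\neq-1$. Write $\mu=\hf(q+q^{-1})$. There is a basis $e_+,e_-$ of $\la e,f\ra$ consisting of isotropic vectors such that $a_j=a(q^j)$, where
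\[
a(\zeta)=m+\zeta e_++\zeta^{-1}e_-\qquad(\zeta\in\FF^\times).
\]
We have $e_\pm^2=0$, $me_\pm=\hf e_\pm$ and $\hat z:=e_+e_-=\hf(m-m^2)$. We abbreviate $\tau_0$ to $\tau$.

\begin{proposition}\label{solid}
Suppose that also $\mu\neq-\hf$. Then $A$ has a $\mathbb Z$-grading $A^{-2}\oplus\dots\oplus A^2$ with $m,I\in A^0$, $e_\pm\in A^{\pm2}$ and $\tau A^k=A^{-k}$. Every $a(\zeta)$ is an axis, and its involution $\tau(\zeta)$ acts on $A^k$ as $\zeta^{-k}\tau$.
\end{proposition}
\begin{proof}
Given the grading, let $\theta(\zeta)$ be the automorphism acting on $A^k$ as $\zeta^k$. Then $a(\zeta^2)=\theta(\zeta)a_0$, and the last sentence follows. So we only need the grading.

Let $n\leq\infty$ be the order of $q$. By our assumptions, $n\geq4$. The map $\tau_j$ is a fixed polynomial in $\ad_{a(q^j)}$, of degree $3$ on $A$ and of degree $2$ on $A/B$. So $R^j=\tau_j\tau$ is a combination of the functions $j\mapsto q^{jk}$ with operator coefficients. Hence $R$ is diagonalisable, and its eigenvalues on $A/B$ are among the $q^k$ with $|k|\leq2$. The same is true on $B$. Let $A^k$ be the $q^k$-eigenspace of $R$. If $n\geq7$, then $q^{\pm3}$ and $q^{\pm4}$ are not eigenvalues, and we are done.

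Let $n\in\{4,5,6\}$. For $x\in A^k$ and all $j$, the vector $x-\tau_jx=x-q^{-jk}\tau x$ is a $\hf$-eigenvector of $a(q^j)$. Compare coefficients of the distinct characters $j\mapsto q^{ij}$ in this equation. We find that $e_+A^1=0$, that $m$ acts on $A^2$ as $\hf$, and that $e_+A^2=0$ if $n\neq4$.

We claim that $A^2\subseteq B$. If not, there is a $\tau$-fixed vector $y\in A^2+A^{-2}$ outside $B$. (For $n=4$ we have $\tau_1=-\tau$ on $A^2$, and we may first have to interchange $a_0$ and $a_1$.) Work modulo $B$. We have $L_0y=\hf y+y'$, where $y'=(e_++e_-)y\in A^0$. Also $y'\neq0$, since $y$ is $\tau$-fixed. The $A^0$-component of $L_0(L_0-\al)y=0$ reads $My'=(\al-\hf)y'$. In type (J), $M=\hf\ad_I$ commutes with $L_0$, so $My'=\hf y'$. This contradicts $\al\neq1$.

In type (S), put $U=(1+\al)\ad_I$ and apply \eqref{delta} to $y$. The components in $A^2+A^{-2}$ and in $A^0$ give
\[
(1-\al)(U-2)y+\tfrac\al2y=0,\qquad(2U-3\al)y'=0 .
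\]
As $U$ commutes with $L_0$, the first equation holds for $y'$ too. Therefore $(3\al-2)(\al-2)=0$, contrary to (H). This proves the claim.

For $n=5,6$ we now have $A^2=\FF e_+$ and $A^2A^1=A^2A^2=0$. Together with the images of these equations under $\tau$, this shows that the grading lifts to $\mathbb Z$.

For $n=4$, the $(-1)$-eigenspace of $R$ is $\la e_+,e_-\ra$, and we redefine $A^{\pm2}=\FF e_\pm$. Up to applying $\tau$, what remains is that $A^1A^1$ and $A^0e_+$ lie in $\FF e_+$. Both are orthogonal to $e_+$, because $e_+A^1=0$ and $e_+^2=0$. This suffices, as $(e_+,e_+)=0\neq(e_+,e_-)$.
\end{proof}

\section{Conics}

We call the set $C=\{a(\zeta)\}$ from Proposition \ref{solid} a \emph{conic}. It is \emph{plain} in type (J) and \emph{split} in type (S). It determines $B$, $I$ and $m$, and in the split case also $z_1$ and $z_2$. We refer to $I$ as the identity of $C$.

Let $c$ be any axis, with graded components $c_k\in A^k$. For infinitely many $\zeta$, the pair $a(\zeta),c$ has the same type, and we then say that $c$ has this type \emph{along} $C$. In type (U), $(c,a(\zeta))=1$ for all $\zeta$. In type (J), the $\al$-components of $c$ with respect to $a(\zeta)$, and of $a(\zeta)$ with respect to $c$, vanish for all $\zeta$.

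\begin{lemma}\label{caseS}
If $c$ has type \textup{(S)} along $C$, then $C$ is split, $Ic=c$ and $A_0(c)\cap A_1(I)=\FF(I-c)$.
\end{lemma}
\begin{proof}
For those $\zeta$ for which the type is (S), let $c+i(\zeta)$ be the identity of $\lla a(\zeta),c\rra$. By \eqref{zero}, $i(\zeta)$ is given by a rational function with values in a finite-dimensional subspace of $A_0(c)$. Differentiating $i^2=i$ gives $(c+i)\frac{di}{d\zeta}=\hf\frac{di}{d\zeta}$. By Lemma \ref{rigid}, the derivative vanishes. So $I'=c+i$ is constant.

Now $I'$ acts as the identity on $C$, and hence on $B$ by (A1). Choose $a\in C$ such that the pair $a,c$ has type (S). Lemma \ref{rigid} for this pair gives $I-a\in\FF(I'-a)$. Both $I-a$ and $I'-a$ are non-zero idempotents, so $I=I'$. The same lemma then gives the last claim. Finally, $I'-a$ has the eigenvalue $1-\al$ on $\lla a,c\rra$, so it is not an axis. In a plain conic, $I-a$ is an axis. Hence $C$ is split.
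\end{proof}

\begin{proposition}\label{three}
Let $C$ be a split conic and $c$ an axis. Exactly one of the following holds.
\begin{enumerate}
\item $Ic=c$ and $A_0(c)\cap A_1(I)=\FF(I-c)$.
\item $Bc=0$.
\item $ac=\qt(a+c-\tau_ac)$ and $\tau_ac=\tau_ca$ for all $a\in C$.
\end{enumerate}
In the last case, $Ic\neq0,c$.
\end{proposition}
\begin{proof}
Suppose first that $c$ has type (J) along $C$. Then $c$ is orthogonal to $(1+\al)I-4m+a(\zeta)$ for all $\zeta$, so $\lm=(c,a(\zeta))$ is constant. With Lemma \ref{caseS}, this proves the following.
\begin{itemize}
\item[$(*)$] An axis $d$ for which $(d,a(\zeta))$ is not constant satisfies $Id=d$.
\end{itemize}

We continue with type (J). For $a\in C$, (A2) gives
\[
ac=\lm a+\qt(c-\tau_ac)=\lm c+\qt(a-\tau_ca).
\]
Hence
\begin{equation}\label{R}
\tau_ca(\zeta)=\tau(\zeta)c+\nu(c-a(\zeta)),\qquad\text{where }\nu=4\lm-1 .
\end{equation}
Compare powers of $\zeta$ and graded components in the first formula for $a(\zeta)c$. We get $c_{\pm2}=0$ and
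\begin{equation}\label{comps}
\begin{gathered}
mc_{\pm1}=\qt c_{\pm1},\qquad e_\mp c_{\pm1}=-\qt\tau c_{\pm1},\\
e_\pm c_0=\lm e_\pm,\qquad mc_0=\lm m+\qt(c_0-\tau c_0).
\end{gathered}
\end{equation}
So $x_\pm=c_{\pm1}+\tau c_{\pm1}$ lies in $A_0(a(1))$. Its product with the $\al$-eigenvector from \eqref{eigen} is $(1+\al)Ix_\pm-x_\pm$. This lies in both $A_0(a(1))$ and $A_\al(a(1))$, so it is zero. Therefore
\begin{equation}\label{Ic}
Ic_{\pm1}=\tfrac1{1+\al}c_{\pm1}.
\end{equation}
If $\nu=0$, we have (3). Conversely, (3) gives these formulas with $\lm=\qt$. Then $\tau c_{\mp1}=\tau_ce_\pm\neq0$, and so $Ic\neq0,c$. In particular, the three cases are exclusive.

Let $\nu\neq0$. By \eqref{R}, every axis in $\tau_cC$ satisfies the condition in $(*)$. So $I$ acts as the identity on $\tau_cB$. Applying $\ad_I-1$ to \eqref{R} and using \eqref{Ic}, we get $c_{\pm1}=0$. Then $\tau_ce_\pm=-\nu e_\pm$, so $\nu=\pm1$ and $\tau_c$ fixes $\hat z$. Also $\tau_cI=I\cdot\tau_cI$ is fixed by $\tau_c$, so $\tau_cI=I$. As $I$ and $\hat z$ span $\la z_1,z_2\ra$, it follows that $\tau_ca(\zeta)=a(-\nu\zeta)$. If $\nu=1$, then \eqref{R} gives $(a(\zeta),a(-\zeta))=0$, whereas this value is $\frac\al2$. So $\nu=-1$ and $\lm=0$. Thus $ac=0$ for all $a\in C$, and (2) holds.

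Type (S) gives (1) by Lemma \ref{caseS}. In type (U), take a polynomial family of axes $a_j$ with $a_0\in C$ and $a_1=c$. The condition in $(*)$ holds for $a_0$, and so for all but finitely many $a_j$. Hence $Ia_j=a_j$ for all $j\in\FF$. So $\tau_{a_{1/2}}$ fixes $I$ and takes $a_0$ to $c$. As $a_0$ satisfies (1) by Lemma \ref{rigid}, so does $c$.
\end{proof}

We call an axis $c$ a \emph{neighbour} of $I$ if $Ic\neq0,c$. A neighbour satisfies (3) for every split conic with identity $I$.

\begin{lemma}\label{line}
Let $C_r=C$ be a split conic and $c$ a neighbour of $I$. Then $C_s=\{\theta(\zeta)c\}$ and $C_t=\tau C_s$ are split conics, and their idempotents $z_i^r,z_i^s,z_i^t$ multiply as in \eqref{glue}. All six lie in $\lla I_r,I_s\rra$, and each $z_i^r$ is determined by $I_r$ and $I_s$.
\end{lemma}
\begin{proof}
We have $C_t=\{\tau(\zeta)c\}=\tau_cC_r$, so all three sets are split conics. The involutions $\tau$ and $\tau_c$ induce $S_3$ on them, so we may permute $r,s,t$ in any formula. Note that $m_s=c_0$ and $\hat z_s=c_1c_{-1}$.

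The involution $\tau(\xi\zeta)$ takes $\theta(\zeta)c$ to $\tau(\xi)c$. So these two axes and $a(\xi\zeta)$ are the three basic idempotents of an algebra $3\C(\hf)$. The coefficient of $\xi\zeta$ in their product gives $c_1\cdot\tau c_{-1}=-\qt e_+$. Hence $x_+x_-=\hat z_s+\hat z_t-\qt(e_++e_-)$. This lies in $A_0(a(1))$, as does $I_r-a(1)$. Using also \eqref{comps}, we see that $a(1)$ annihilates
\[
\hat z_s+\hat z_t-\qt(I_r-m_r)\qquad\text{and}\qquad m_s+m_t-\hf I_r .
\]
These vectors are in $A^0$, so they are annihilated by all of $C_r$, and hence by $B_r$. They have the form $y_s+y_t-(y/2m)_r$ for $y=\hat z$ and $y=m$, where we divide in $\la z_1,z_2\ra\cong\FF^2$. Since $\hat z$ and $m$ span this algebra and $z_i/2m=\eta_iz_i$, we get
\begin{equation}\label{kill}
B_r(z_i^s+z_i^t-\eta_iz_i^r)=0 .
\end{equation}
The three equations $z_i^r(z_i^s+z_i^t)=\eta_iz_i^r$ give the formula for $z_i^rz_i^s$. Next, $z_2^s-z_2^t$ lies in $A^0$ and is negated by $\tau$, so $m_r$ acts on it as $\hf$. As $z_2^r$ acts on it as $\eta_2$, we get $z_1^r(z_2^s-z_2^t)=0$. With \eqref{kill}, this gives $z_1^rz_2^s=0$.

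The vectors $z_i^r$, $z_i^s+z_i^t-\eta_iz_i^r$ and $z_i^s-z_i^t$ are eigenvectors of $I_r$ for $1$, $0$ and $\eta_i$. So a polynomial in $\ad_{I_r}$, depending only on $\al$, takes $I_s$ to $\eta_1z_1^r+\eta_2z_2^r$. Since $\eta_1\neq\eta_2$, this expresses $z_i^r$ in terms of $I_r$ and $I_s$. The same holds for $z_i^s$, and $z_i^t$ is obtained from $z_i^rz_i^s$.
\end{proof}

Plain conics are easier.

\begin{proposition}\label{plain}
The span $Y$ of all plain conics is an ideal of $A$, on which no axis has the eigenvalue $\al$.
\end{proposition}
\begin{proof}
Let $C$ be plain, $a\in C$, and let $c$ be any axis. We claim that each of $a,c$ has $\al$-component zero with respect to the other. This is clear if $c$ has type (J) along $C$, and type (S) is excluded by Lemma \ref{caseS}. In type (U), join $c$ to an axis of $C$ by a polynomial family $a_j$. For almost all $j$, the function $(a_j,a(\zeta))$ is not constant, so $a_j$ has type (J) along $C$. The claim then holds for all $j$ by (A3).

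So the pair $a,c$ has type (J) or (U), and $ac=(a,c)c+\qt(a-\tau_ca)$. Suppose that $(a,c)\neq0$. In type (U), and in type (J) with $\mu=-\hf$, the axis $c$ is conjugate to $a$ under a product of Miyamoto involutions. Otherwise Proposition \ref{solid} applies to the pair. In each case $c$ lies on a plain conic. Thus $cY\subseteq Y$ for every axis $c$.

Let $Z=\{x\in A:xY\subseteq Y\}$, which contains $Y$ and all axes. Let $x,x'\in Z$ and let $a$ lie on a plain conic. Modulo $Y$, the vectors $x,x'$ are equal to their $0$-components with respect to $a$. So $xx'\in A_0(a)+Y$ and $a(xx')\in Y$. Hence $Z$ is a subalgebra, and $Z=A$.
\end{proof}

\section{General case}

Let $I$ be the identity of a split conic $C$. Let $X_I$ be the set of axes $c$ with $Ic=c$, and let $A_I$ be the span of $I$ and $X_I$.

\begin{proposition}\label{recognise}
$A_I$ is a subalgebra of the form $S(J,\al)$.
\end{proposition}
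\begin{proof}
Let $c,d\in X_I$. With respect to $c$, the $0$-component of $d$ is in $\FF(I-c)$, by (A1) and Proposition \ref{three}. Its $\hf$-component is $\hf(d-\tau_cd)$, and $\tau_cd\in X_I$. So all components of $d$ lie in $A_I$, which is therefore a subalgebra.

On $A_I$, define
\[
\one=(1+\al)I,\qquad T(x)=(x,I),\qquad Q(x,y)=\tfrac2{2-\al}\big(T(x)T(y)-(x,y)\big),
\]
and define $\circ$ by solving \eqref{product}. A calculation in $B$ gives $T(\one)=3$, and $T(c)=(c,cI)=1$ for $c\in X_I$. It follows directly that $\one$ is an identity for $\circ$ and that $Q(x,y)=T(x)T(y)-T(x\circ y)$.

Fix $c\in X_I$, and let $V$ and $W$ be its $\al$- and $\hf$-eigenspaces in $A_I$. For $\circ$, the element $c$ has eigenspaces $\FF c$, $\FF(\one-c)\oplus V$ and $W$, with eigenvalues $1$, $0$ and $\hf$. These are orthogonal for $T(x\circ y)$. For the first two this is obvious, and for $W$ we use $\tau_c$. So multiplication by $c$ is self-adjoint. As $\one$ and $X_I$ span, $T(x\circ y)$ is a Frobenius form for $\circ$.

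Let $\Psi$ be the symmetric trilinear map into $A_I/\FF\one$ with $\Psi(x,x,x)=x\circ x^\#$. Then $3\Psi(x,x,y)$ is the left side of \eqref{lin}. We must show that $\Psi=0$. Since $x\times\one=T(x)\one-x$, we have $\Psi(\one,\cdot,\cdot)=0$. The eigenspaces of $c$ give $\Psi(c,c,\cdot)=0$. So it suffices to compute $\Psi(x,x,c)$ for $x=v+w$, with $v\in V$ and $w\in W$.

By the fusion law, $v\circ v\in\la\one,c\ra$. Since $T(c\circ(v\circ v))=0$, we get $v\circ v=\hf T(v\circ v)(\one-c)$. Similarly $c\circ(w\circ w)=\hf T(w\circ w)c$. Also $v\circ w\in W$ and $x\times c=-v$. Therefore
\[
c\circ x^\#+x\circ(x\times c)=\big(v\circ w-\hf T(v\circ v)c\big)-\big(v\circ v+v\circ w\big)=-\hf T(v\circ v)\one .
\]
Thus $J=(A_I,\circ)$ is a cubic Jordan algebra.
\end{proof}

\begin{lemma}\label{easy}
\begin{enumerate}
\item A split conic which meets $X_I$ has identity $I$.
\item An axis $c$ with $Ic=0$ annihilates $A_I$.
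\end{enumerate}
\end{lemma}
\begin{proof}
Let $C'$ be the conic, $I'$ its identity and $d\in C'\cap X_I$. The cases of Proposition \ref{three} divide the irreducible curve $C'$ into disjoint closed sets, so $C'\subseteq X_I$. Then $I'-d\in A_0(d)\cap A_1(I)=\FF(I-d)$, and hence $I'=I$.

For (2), let $d\in X_I$. By (A1), $cd=c(Id)=I(cd)=d(Ic)=0$.
\end{proof}

\begin{lemma}\label{sphere}
Suppose that $I=I_r$ has a neighbour $c$, and let $I_s$ be as in Lemma \ref{line}. Then every axis in $X_I$ is a neighbour of $I_s$ and lies on a split conic. Moreover, $A_I$ is a split spin factor, and $X_I$ consists of all $m+\hf e$ with $e$ a unit vector.
\end{lemma}
\begin{proof}
Suppose that $d\in X_I$ is not a neighbour of $I_s$. Then $I_r$ and $I_s$ lie in the subalgebra $\FF d+A_0(d)$, on which $x\mapsto(d,x)$ is a homomorphism to $\FF$. By Lemma \ref{line}, we obtain homomorphisms from $3\C(\eta_1)$ and $3\C(\eta_2)$ to $\FF$. They are not both zero, since $(d,I_r)=1$. But $3\C(\eta)$ has a non-zero homomorphism to $\FF$ only if $\eta=2$. As $\eta_1\neq2$, we must have $\al=-\hf$, $(d,z_1^r)=0$ and $(d,z_2^r)=1$. So $(d,m_r)=\qt$.

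Thus $(d,a(\zeta))$ is either non-constant or equal to $\qt$, and $d$ has type (S) along $C$. The value $\qt$ corresponds to $\mu=-\frac15$. Either way, Proposition \ref{solid} puts $d$ on a split conic, whose identity is $I$. All axes of $C_s$ are neighbours of $I$, so each of them generates $3\C(\hf)$ with $d$. This makes $d$ a neighbour of $I_s$, a contradiction.

By Lemmas \ref{line} and \ref{easy}, every axis in $X_I$ now lies on a split conic with identity $I$. Every split conic through $c$ has identity $I_s$. So by Lemma \ref{line}, all split conics with identity $I$ have the same $z_1$ and $z_2$. Hence $A_I=\la z_1,z_2\ra\oplus E$, where $E$ is the $\al$-eigenspace of $z_1$, and $X_I\subseteq m+E$. In $J$, the element $z_1$ is an idempotent of trace $1$ with $z_1\circ E=0$. By Lemma \ref{peirce} and Theorem \ref{cubic}(2), $A_I$ is a split spin factor.

Call a unit vector $e\in E$ good if $m+\hf e$ is an axis of $A$. The good vectors span $E$, and all unit vectors in the plane of $C$ are good. Suppose that all unit vectors are good in a finite-dimensional subspace $E'$ containing this plane, and let $f\notin E'$ be good. On the irreducible quadric of unit vectors of $E'$, the function $b(\cdot,f)$ is zero or non-constant. So for generic $e$ on this quadric, Proposition \ref{solid} shows that all unit vectors of $\la e,f\ra$ are good. These are dense among the unit vectors of $E'+\FF f$. We conclude by (A3) and induction.
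\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{solid}, the identity $I$ of $B$ is the identity of a split conic. If $I$ has no neighbour, let $X'=X_I$ and $A'=A_I$. This is a split cubic algebra.

Otherwise, take as points the smallest set of identities which contains $I$ and, with each of its members, the identities of the split conics through its neighbours. Lemma \ref{sphere} applies to every point $I_r$. Write $X_r$ for its set of axes and $B_r=\la z_1^r,z_2^r\ra\oplus E_r$ for $A_{I_r}$. By Lemma \ref{easy}, the sets $X_r$ are disjoint.

Let $r\neq s$. If $X_s$ contains no neighbour of $I_r$, then $B_rB_s=0$ by Lemma \ref{easy} and (A1). Otherwise, by Lemma \ref{sphere}, any $d\in X_r$ and $c\in X_s$ generate $3\C(\hf)$. Its third axis $\tau_cd=\tau_dc$ lies on split conics with identities $\tau_cI_r$ and $\tau_dI_s$. These identities therefore coincide, so they depend on neither $c$ nor $d$. Call this point $I_t$, and declare $\{r,s,t\}$ a line.

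The first two formulas of \eqref{glue} hold by Lemma \ref{line}, \eqref{comps} and \eqref{Ic}. Write the three axes as $m_r+\hf e$, $m_s+\hf f$ and $m_t+\hf g$. The product in $3\C(\hf)$ then reduces to $ef=-\hf g$. So $e*f=-2ef$ is a bilinear map $E_r\times E_s\to E_t$, and the automorphism $\tau_d$ acts on each of the spaces $E_u$ as $\tau_e$. Hence we have a triality system. The algebra $A'=\sum B_r$ is a quotient of its split triality algebra. Let $X'=\bigcup X_r$.

In both cases, Proposition \ref{three} and Lemma \ref{easy} show that the axes outside $X'$ annihilate $X'$. The subalgebra $A''$ which they generate thus lies in $A_0(a)$ for each $a\in X'$. The algebra $A'$ is spanned by products of two axes from $X'$, so $A'A''=0$ by (A1). Hence $A=A'+A''$.
\end{proof}

\section{Simple algebras}

We first determine the triality systems that are needed.

\begin{proposition}\label{systems}
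Consider a finite connected triality system with more than one point. If all $E_r$ are non-degenerate and of finite dimension at least $2$, then it is one of the systems in Theorem \ref{triality}.
\end{proposition}
\begin{proof}
On a line, $*$ is a composition of quadratic forms. By Hurwitz's theorem, the $E_r$ have a common dimension $d\in\{2,4,8\}$, and $E_r\times E_s\to E_t$ can be identified with the product of a composition algebra.

The maps $\tau_e\tau_f$ with $e,f\in E_r$ generate an image of $\mathrm{Spin}(E_r)$, with Lie algebra $\g_r\cong\mathfrak{so}(E_r)$. For $s\neq r$ collinear with $r$, this group acts on $E_s$ as the group generated by left multiplications by elements of norm $1$. It acts trivially on the other $E_s$. These groups preserve every $E_s$, so they normalise each other. Thus each $\g_r$ is an ideal of $\g=\sum\g_r$. If $d>2$, then $\g$ is semisimple. By Schur's lemma, a simple ideal then acts non-trivially on $E_s$ exactly when it lies in $\g_s$.

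Let $d=8$. By connectedness, all $\g_r$ are equal, so all points are collinear. For $s\neq r$, the space $E_s$ is a half-spin module for $\mathfrak{so}(E_r)$. Hence the $E_r$ are pairwise non-isomorphic irreducible modules of dimension $8$. There are only three of these, so the points form a single line, of type $A_2$.

Let $d=4$. Each $\g_r$ is a sum of two simple ideals, exactly one of which acts non-trivially on a given collinear $E_s$. So the points are the edges of a connected graph on the simple ideals, and two points are collinear when the edges meet. Let $r=\{i,j\}$, $s=\{j,k\}$ and let $e\in E_r$ be a unit vector. Then $\tau_e$ has determinant $-1$ on $E_r$, so it interchanges $i$ and $j$. It centralises $k$, which acts trivially on $E_r$. So the third point of the line is $\{i,k\}$. The graph is therefore complete, and we have type $A_n$.

Let $d=2$. Then $\g$ is abelian, and each $E_r$ is the sum of two weight spaces with weights $\pm\rho$. Choose $h_\rho\in\g_r$ with $\rho(h_\rho)=2$. For a weight $\sigma$ at another point $s$, we have $\sigma(h_\rho)=\pm1$ if $s$ is collinear with $r$, and $\sigma(h_\rho)=0$ otherwise. Weights add under $*$, so $\tau_e$, for $e\in E_r$, takes the weight space of $\sigma$ to that of $\sigma-\sigma(h_\rho)\rho$. Hence the weights form an irreducible simply laced root system.

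In all cases, the points and lines come from a root system $\Phi$. Choose a unit vector $e_i$ at each simple root. We have $\tau_{e_i}e_j=\tau_{e_j}e_i$ for adjacent nodes and $\tau_{e_i}e_j=e_j$ otherwise. So the $\tau_{e_i}$ satisfy the Coxeter relations and define an action of the Weyl group. The stabiliser of a root $\rho$ is generated by the reflections in roots orthogonal to $\rho$, and these act trivially on $E_{\pm\rho}$. We can therefore transport the space $K$ containing $e_1$ to all roots, obtaining symbols $[x]_\rho$ with $w[x]_\rho=[x]_{w\rho}$.

Put $1=e_1$. Then $s_\rho$ acts as $\tau_{[1]_\rho}$, so $[x]_{-\rho}=[\bar x]_\rho$, where $\bar x=2b(1,x)1-x$. When $\rho+\sigma$ is a root, the rule $[x]_\rho*[y]_\sigma=[xy]_{\rho+\sigma}$ makes $K$ a composition algebra with identity $1$. For $d=2$, there is only one such product. In type $A_n$, all pairs $(ij,jk)$ are conjugate under the Weyl group, so they give the same product. This completes the identification.
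\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
The form is non-degenerate, since its radical is an ideal. If $A$ contains a plain conic, then (4) holds by Proposition \ref{plain}.

Suppose that $A$ contains no conic. By Proposition \ref{solid}, every pair of axes has type (U) or has $\mu\in\{-1,-\hf\}$. If $\mu=-\hf$, then $a_3=a_0$ and $R^3=1$. Otherwise $a_{2j}$ is a polynomial in $j$. Then so is $R^{2j}=\tau_{2j}\tau_0$, and $R^2$ is unipotent. This is (5).

In the remaining case, $A=A'$ in Theorem \ref{main}. Suppose that $I$ has a neighbour. The form on $A$ pulls back to the form of the split triality algebra. Indeed, the two forms agree when one argument is an axis, and products of two axes span. So $A$ is the quotient by the radical. Each $E_r$ embeds in $A$, so it is non-degenerate. As the $E_r$ are mutually orthogonal, there are finitely many points. Now Proposition \ref{systems} gives (3).

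Finally, let $A=S(J,\al)$, which has dimension at least $4$. Then $T(x\circ y)$ is non-degenerate. The equation $x\circ x^\#\in\FF\one$ shows that nilpotent elements have trace $0$, and that idempotents other than $0$ and $\one$ have trace $1$ or $2$. So the nil radical of $J$ is zero, and $J$ is semisimple of degree at most $3$. It is not a simple spin factor, where two complementary idempotents would both have trace $\frac32$. By the classification of semisimple Jordan algebras \cite{McC}, $J$ is $H_3(K)$ or the sum of $\FF$ and a non-degenerate spin factor. Its primitive idempotents have trace $1$, so $T$ is the usual trace. This gives (2) or (1).
\end{proof}

\section{Exceptional cases}

We close with what is left open. For $\al=-1,2$, split spin factors are not simple. For $\al=\frac14$ and $\al=-2\pm\sqrt6$, Theorem \ref{types} would have to include $4\mathrm A(\frac14,\frac12)$ and $6\mathrm A(\al,\frac12)$, respectively. The condition $\al\neq\frac23$ was used only in Proposition \ref{solid}, for $n\leq6$. We do not know whether Theorem \ref{main} holds for these last four values.

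The main gap is $\mu=-\frac12$, that is, the algebra $3\mathrm A(\al,\frac12)$. Lemma \ref{rigid} still applies there, but our argument does not produce a conic.

\begin{question}
Does Theorem \ref{main} remain true for $\mu=-\frac12$?
\end{question}

\end{document}
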